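\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ddc}{dd^c}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}

\title{\bf A short proof of the uniform diameter and non-collapsing
estimates for K\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Vu's uniform diameter and volume non-collapsing
estimates for possibly singular K\"ahler metrics of bounded entropy. It rests on
Yau's theorem, the exponential integrability of quasi-psh functions and a
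Caccioppoli inequality, and uses no uniform $L^\infty$-estimate, Green's function
or Sobolev inequality. It also gives the optimal non-collapsing exponent, under an
entropy bound on the ball alone.
\end{abstract}

\noindent
\textbf{\textit{Keywords:}} Diameter, Non-collapsing, Monge-Amp\`ere equation,
Closed positive current, Caccioppoli inequality.

\smallskip
\noindent
\textbf{\textit{Mathematics Subject Classification 2010:}} 32U15, 32Q15, 53C23.

\section{Introduction}

Throughout, $X$ is a compact connected complex manifold of dimension $n\ge 1$ with
a fixed K\"ahler form $\omega_X$. To extract a Gromov-Hausdorff limit from a
family of K\"ahler metrics on $X$, it is enough to bound their diameters from
above and the relative volumes of their balls from below. Guo-Phong-Song-Sturm
\cite{GPSS1} discovered that such bounds can be obtained from conditions on the
volume form, without any hypothesis on the Ricci curvature. The purpose of this
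paper is to give a direct proof of the version of their theorem due to Vu
\cite{Vu}, which allows singular metrics. We start with the notation of \cite{Vu}.

Denote by $\tilde{\mathcal K}(X)$ the set of closed positive $(1,1)$-currents
$\omega$ on $X$ with the following three properties: the local potentials of
$\omega$ are bounded; $\omega$ is a smooth K\"ahler form on the complement
$U_\omega$ of a proper analytic subset; and the cohomology class $\{\omega\}$ is
big and contains a smooth semi-positive form. Every K\"ahler form is such a
current. For $\omega\in\tilde{\mathcal K}(X)$ we write
$$V_\omega:=\int_X\omega^n>0,\qquad
V_\omega^{-1}\omega^n=f_\omega\,\omega_X^n .$$
Given $A,K>0$ and $p>n$, the family to be studied is
$$\tilde{\mathcal V}(X,\omega_X,n,A,p,K):=\Big\{\omega\in\tilde{\mathcal K}(X):\
\{\omega\}\cdot\{\omega_X\}^{n-1}\le A,\ \
\frac1{V_\omega}\int_X|\log f_\omega|^p\,\omega^n\le K\Big\}.$$
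Let $d_\omega$ be the Riemannian distance of $(U_\omega,\omega)$ and let
$(\widehat X,\omega)$ be the completion of $(U_\omega,d_\omega)$. Its open balls
are denoted by $B_\omega(x,r)$. Integrals over a subset of $\widehat X$ are taken
over its intersection with $U_\omega$, and $\vol_\omega(E):=\int_E\omega^n$.

The main result is \cite[Theorem 1.1]{Vu}, stated here with an explicit exponent.

\begin{theorem}\label{th-main}
Let $A,K>0$ and $p>n$, and put $q:=2np/(p-n)$. There is a constant $C>0$,
depending only on $X,\omega_X,A,p,K$, such that every
$\omega\in\tilde{\mathcal V}(X,\omega_X,n,A,p,K)$ satisfies
$$\diam(\widehat X,\omega)\le C\qquad\text{and}\qquad
\frac{\vol_\omega(B_\omega(x,r))}{V_\omega}\ge C^{-1}r^q$$
for all $x\in\widehat X$ and $0<r\le\diam(\widehat X,\omega)$.
\end{theorem}

For smooth metrics, and with some exponent $q$, these estimates were proved in
\cite{GPSS1} under an additional pointwise lower bound on $f_\omega$. Sobolev
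inequalities and a class of singular metrics were treated in \cite{GPSS2}. The
lower bound on $f_\omega$ was removed in \cite{Vu} and, by different arguments, in
\cite{GPSS3,GT}. Extensions to big classes and to Orlicz densities can be found in
\cite{NV} and \cite{ZZ-Orlicz}. The exponent $2np/(p-n)$ appears in the work of
Guo-Song \cite{GS}, who assume a lower Ricci bound and show by an example that the
exponent cannot be decreased in general. For smooth metrics and $n\ge2$, it was
recently reached without curvature assumptions by W.~Zhang and Y.~Zhang
\cite{ZZ-optimal}.

The proofs without curvature assumptions that we know of have a common core. One
begins with the uniform $L^\infty$-estimate for Monge-Amp\`ere equations, deduces
uniform estimates for the Laplace equation, and then bounds the Green's function.
To reach singular metrics, one proves a uniform Sobolev inequality for smooth
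metrics and transfers it by approximation. This last step uses the calculus of
complex Sobolev spaces in \cite{Vu}, and the stability of Monge-Amp\`ere equations
in \cite{NV}. None of these steps occurs below. We work with one ball at a time,
and obtain Theorem \ref{th-main} from the following local statement.

\begin{theorem}\label{th-local}
Let $A,K,p,q$ be as above. There is a constant $c>0$, depending only on
$X,\omega_X,A,p,K$, with the following property. If
$\omega\in\tilde{\mathcal K}(X)$, $x\in\widehat X$ and $R\in(0,1]$ satisfy
$$\{\omega\}\cdot\{\omega_X\}^{n-1}\le A,\qquad
\frac1{V_\omega}\int_{B_\omega(x,R)}|\log f_\omega|^p\,\omega^n\le K,$$
then $\vol_\omega(B_\omega(x,R))\ge c\,R^q\,V_\omega$.
\end{theorem}

Local estimates of this kind were proved in \cite[Theorem 1.6]{Vu} and, for big
classes, in \cite{DNV}. They assume a uniform global bound on the potential of
$\omega$ and have larger exponents.

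Let us describe the proof, supposing for the moment that $\omega$ is smooth. Put
$\mu:=V_\omega^{-1}\omega^n$ and $\delta:=1/n-1/p$, let $B'\subset B$ be
concentric balls of radii $r/2$ and $r$, and let $a:=\mu(B')$. By Yau's theorem
there is a K\"ahler form $\omega+\ddc\varphi$ whose volume form is essentially
$a^{-1}\mathbf 1_{B'}\,\omega^n$. The Laplacian of $\varphi$ is then at least $-n$
everywhere, and at least of order $a^{-1/n}$ on $B'$ when $a$ is small. We do not
try to bound $\varphi$ uniformly. The entropy hypothesis immediately bounds it in
$L^p(B,\mu)$, and this is enough. Indeed, the rescaled function
$w:=a^{1/p}\varphi$ has bounded $L^p$-\emph{average} over $B$, while its Laplacian
on $B'$ is still at least of order $a^{-\delta}$. A Caccioppoli inequality for $w$
gives
$$\mu(B')^{1-\delta}\le C\,r^{-2}\mu(B),$$
and both theorems follow from this in a few lines. When $\omega$ is singular, the
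same computation is done on $U_\omega$, and $\omega$ is never approximated by
smooth metrics.

The closest earlier argument is that of Guo-Song \cite{GS}, which builds on the
auxiliary Monge-Amp\`ere equations of \cite{CC,GPT}. They also concentrate a
Monge-Amp\`ere measure on a ball, combine exponential integrability with the
entropy bound, and arrive at an inequality between the volumes of concentric
balls. They do so through the maximum principle, which requires the
$L^\infty$-estimate and the Laplacian comparison theorem, hence a Ricci bound.
Integration by parts against cut-offs of the distance function, in the presence of
an auxiliary metric, is used in the energy estimates of \cite{Vu}, where the
potentials are uniformly bounded. The role of $L^p(\mu)$-bounds for quasi-psh
functions was emphasized in \cite{GL,NV}. The passage from concentric balls to a
lower volume bound goes back to Akutagawa \cite{Aku} and Carron \cite{Carron}, and
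is also used in \cite{GPSS2,Vu}. Our contribution is to combine the rescaling of
$\varphi$ with the weight in Lemma \ref{le-Cacc}, so that an $L^p$-bound suffices.

\section{Analysis on the regular locus}

We normalize $\ddc:=2i\partial\bar\partial$. The following four classical results
are used without proof. The last two are needed only when $\omega$ is singular.

\begin{itemize}
\item[(a)] (Yau \cite{Yau}.) If $\gamma$ is a K\"ahler class on $X$ and $\Omega$
is a smooth positive volume form with $\int_X\Omega=\gamma^n$, then there is a
K\"ahler form $\eta\in\gamma$ with $\eta^n=\Omega$.

\item[(b)] (H\"ormander, Skoda, Tian; see \cite[Proposition 2.1]{Tian} and
\cite[Chapter 8]{GZ}.) There are constants $\alpha,C_X>0$, depending only on
$(X,\omega_X)$, such that $\int_Xe^{-\alpha v}\omega_X^n\le C_X$ for every
$\omega_X$-psh function $v$ with $\sup_Xv=0$.

\item[(c)] (Bedford-Taylor \cite{BT}; see also \cite{GZ}.) The wedge product of
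$n$ closed positive $(1,1)$-currents with bounded potentials on $X$ is a positive
measure which does not charge proper analytic subsets. Its total mass is the
intersection number of their classes.

\item[(d)] (See \cite[Lemma 2.1]{DP}.) For every proper analytic subset $Z$ of $X$
there is an $\omega_X$-psh function $\rho\le0$ which is smooth on $X\setminus Z$
and tends to $-\infty$ along $Z$.
\end{itemize}

From now on we fix $A,K>0$, $p>n$ and $\omega\in\tilde{\mathcal K}(X)$ with
$\{\omega\}\cdot\{\omega_X\}^{n-1}\le A$. A constant is called \emph{uniform} if
it depends only on $X,\omega_X,A,p,K$. The letter $C$ stands for positive uniform
constants, not always the same.

Put $U:=U_\omega$, $f:=f_\omega$ and $\mu:=V_\omega^{-1}\omega^n$. The manifold
$U$ is connected, and $\mu(U)=1$ by (c). Gradients and norms refer to the
Riemannian metric of $(U,\omega)$. Its Laplacian is $\Delta v=\tr_\omega(\ddc v)$,
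where $\tr_\omega\eta:=n\,\eta\wedge\omega^{n-1}/\omega^n$. Again by (c),
\begin{equation}\label{eq-h}
h:=\tr_\omega\omega_X\ge0\qquad\text{satisfies}\qquad\int_Uh\,d\mu<\infty .
\end{equation}

\subsection{Integrability of potentials}

The positive current $\omega$ has mass at most $A$, so its pairing with any fixed
smooth form is uniformly bounded. By Poincar\'e duality, $\{\omega\}$ lies in a
fixed bounded subset of $H^{1,1}(X,\R)$. Its $\omega_X$-harmonic representative
$\theta$ therefore satisfies
$$\theta+\omega_X\le A_1\,\omega_X$$
for a uniform constant $A_1>0$. We write
$$\omega=\theta+\ddc u,\qquad\sup_Xu=0 .$$
The function $u$ is $A_1\omega_X$-psh, bounded on $X$ and smooth on $U$. We shall
use the finiteness of $\|u\|_{L^\infty}$ and of the integral in \eqref{eq-h}, but
no bound on either.

\begin{lemma}\label{le-Lp}
Let $B\subset U$ be a Borel set with $\int_B|\log f|^p\,d\mu\le K$. Then
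$\int_B|v|^p\,d\mu\le C$ for every $A_1\omega_X$-psh function $v$ with
$\sup_Xv=0$.
\end{lemma}

\begin{proof}
Let $\beta:=\alpha/(2A_1)$. At each point, either $f\le e^{\beta|v|}$ or
$|v|\le\beta^{-1}\log f$. Hence
$$|v|^pf\le|v|^pe^{\beta|v|}+\beta^{-p}f|\log f|^p
\le Ce^{-\alpha v/A_1}+\beta^{-p}f|\log f|^p .$$
Integrate over $B$ against $\omega_X^n$ and apply (b) to $v/A_1$.
\end{proof}

\subsection{Integration by parts}

The next lemma is a Caccioppoli inequality. Its weight is chosen to be bounded
away from zero, so that $w$ does not appear on the left-hand side. We write
$t_+:=\max\{t,0\}$.

\begin{lemma}\label{le-Cacc}
Let $w$ be a bounded smooth function on $U$ with $\Delta w\ge F-G$, where
$F,G\ge0$ are continuous on $U$. Then every $d_\omega$-Lipschitz function
$\chi:U\to[0,1]$ satisfies
\begin{equation}\label{eq-Cacc}
\frac12\int_U\chi^2F\,d\mu\le\frac1{p-1}\int_U(1+|w|)^p|\nabla\chi|^2\,d\mu
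+\int_U(1+w_+)^{p-1}\chi^2G\,d\mu .
\end{equation}
\end{lemma}

\begin{proof}
Since $p>1$, we can define a $\mathcal C^1$ function on $\R$ by
$$g(t):=\Big((p-1)\int_t^\infty\frac{ds}{(1+|s|)^p}\Big)^{-1}.$$
It is increasing, tends to $1/2$ at $-\infty$, and equals $(1+t)^{p-1}$ for
$t\ge0$. We have
$$\frac12\le g(t)\le(1+t_+)^{p-1},\qquad
\frac{g(t)^2}{g'(t)}=\frac{(1+|t|)^p}{p-1}\cdot$$
Suppose first that $\chi$ has compact support in $U$. Integrating by parts and
completing the square, we get
\begin{align*}
\int_U\chi^2g(w)(F-G)\,d\mu&\le\int_U\chi^2g(w)\,\Delta w\,d\mu\\
&=-\int_U\Big(2\chi\,g(w)\langle\nabla\chi,\nabla w\rangle
+\chi^2g'(w)|\nabla w|^2\Big)d\mu\\
&\le\int_U\frac{g(w)^2}{g'(w)}\,|\nabla\chi|^2\,d\mu .
\end{align*}
This gives \eqref{eq-Cacc}, and finishes the proof if $U=X$.

Otherwise we use the standard cut-off functions near $X\setminus U$. Let $\rho$ be
given by (d) for $Z=X\setminus U$, so that $\Delta\rho\ge-h$ on $U$. Fix a smooth
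convex non-decreasing function $\kappa$ on $\R$ with $\kappa=0$ on $(-\infty,-1]$
and $\kappa(0)=1$. The functions $\tau_j:=\kappa(\rho/j)$ are smooth and compactly
supported in $U$, take values in $[0,1]$, and tend pointwise to $1$ as
$j\to\infty$. By convexity, $\Delta\tau_j\ge-\kappa'(0)\,h/j$. Thus, by
\eqref{eq-h},
$$\int_U|\nabla\tau_j|^2\,d\mu=-\int_U\tau_j\,\Delta\tau_j\,d\mu
\le\frac{\kappa'(0)}j\int_Uh\,d\mu\longrightarrow0,$$
and so $\nabla(\tau_j\chi)\to\nabla\chi$ in $L^2(\mu)$. Apply \eqref{eq-Cacc} to
$\tau_j\chi$ and let $j\to\infty$. We conclude by using Fatou's lemma in the first
integral, the boundedness of $w$ in the second, and $\tau_j\le1$ in the third.
\end{proof}

\subsection{Concentric balls}

Put
$$\delta:=\frac1n-\frac1p=\frac2q\in(0,1).$$
The following inequality is the heart of the proof.

\begin{proposition}\label{pro-balls}
Let $x\in U$ and $r\in(0,1]$, and put $B:=B_\omega(x,r)\cap U$ and
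$B':=B_\omega(x,r/2)\cap U$. If $\int_B|\log f|^p\,d\mu\le K$, then
$$\mu(B')^{1-\delta}\le C_0\,r^{-2}\mu(B),$$
where $C_0$ is a uniform constant.
\end{proposition}

\begin{proof}
Choose a smooth function $0\le b\le1$ with compact support in $B'$ such that
$$a:=\int_Ub\,d\mu\ge\frac12\,\mu(B').$$
Note that $0<a\le\mu(B)\le1$, and that $a^{-1}b\,\omega^n$ is a smooth
non-negative form on $X$ of total mass $V_\omega$.

Let $\epsilon\in(0,1]$. Since $\{\omega\}$ is semi-positive, the class
$\{\omega\}+\epsilon\{\omega_X\}$ is K\"ahler, and its volume is strictly larger
than $\{\omega\}^n=V_\omega$. Write this volume as
$V_\omega+c_\epsilon\int_X\omega_X^n$ with $c_\epsilon>0$. By (a), there is a
K\"ahler form $\eta=\theta+\epsilon\omega_X+\ddc\psi$, with $\psi$ smooth on $X$,
such that
$$\eta^n=a^{-1}b\,\omega^n+c_\epsilon\,\omega_X^n,\qquad\sup_X\psi=0 .$$
Consider the bounded smooth function on $U$ given by
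$$w:=a^{1/p}(\psi-u).$$
Both $\psi$ and $u$ are $A_1\omega_X$-psh with supremum $0$. By Lemma \ref{le-Lp},
\begin{equation}\label{eq-average}
\int_B(1+|w|)^p\,d\mu\le C\big(\mu(B)+a\big)\le C\mu(B).
\end{equation}
On $U$, the arithmetic-geometric mean inequality gives
$\tr_\omega\eta\ge n(\eta^n/\omega^n)^{1/n}\ge a^{-1/n}b$. Since
$\ddc(\psi-u)=\eta-\omega-\epsilon\omega_X$ and $a\le1$, it follows that
$$\Delta w=a^{1/p}\big(\tr_\omega\eta-n-\epsilon h\big)
\ge a^{-\delta}b-(n+\epsilon h).$$

We apply Lemma \ref{le-Cacc} with $F:=a^{-\delta}b$, $G:=n+\epsilon h$ and
$$\chi:=\min\big\{1,\,\big(2-2d_\omega(x,\cdot)/r\big)_+\big\}.$$
The function $\chi$ equals $1$ on $B'$, vanishes outside $B$, and satisfies
$|\nabla\chi|\le2r^{-1}\mathbf 1_B$ almost everywhere. Moreover
$w_+\le\|u\|_{L^\infty}$, because $\psi\le0$. We obtain
$$\frac12\,a^{1-\delta}\le\Big(\frac4{(p-1)r^2}+n\Big)\int_B(1+|w|)^p\,d\mu
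+\epsilon\,\big(1+\|u\|_{L^\infty}\big)^{p-1}\int_Uh\,d\mu .$$
By \eqref{eq-average} and $r\le1$, the first term on the right is at most
$Cr^{-2}\mu(B)$. The second tends to $0$ with $\epsilon$, since $u$ and $h$ do not
depend on $\epsilon$. Hence $a^{1-\delta}\le Cr^{-2}\mu(B)$, and it remains to
recall that $\mu(B')\le2a$.
\end{proof}

\section{Proof of main results}

\begin{proof}[Proof of Theorem \ref{th-local}]
Assume first that $x\in U$, and put
$$m(r):=\mu(B_\omega(x,r)),\qquad I:=\inf_{0<r\le R}\frac{m(r)}{r^q}\cdot$$
As $\omega$ is a smooth metric near $x$, the ratio $m(r)/r^{2n}$ has a positive
limit as $r\to0$. Since $q>2n$ and $m$ is non-decreasing, we have $0<I<\infty$.
Proposition \ref{pro-balls} applies to every $r\in(0,R]$. Together with the
identity $q(1-\delta)=q-2$, it gives
$$C_0\,m(r)\ge r^2\,m(r/2)^{1-\delta}\ge r^2\big(I\,(r/2)^q\big)^{1-\delta}
=2^{2-q}\,I^{1-\delta}\,r^q .$$
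Dividing by $r^q$ and taking the infimum, we get $C_0I\ge2^{2-q}I^{1-\delta}$.
Therefore
$$\frac{m(R)}{R^q}\ge I\ge c_0:=\big(2^{2-q}/C_0\big)^{1/\delta}.$$

For a general $x\in\widehat X$, choose $x'\in U$ at distance less than $R/2$ from
$x$. The first case applies to the ball $B_\omega(x',R/2)\subset B_\omega(x,R)$,
and proves the theorem with $c:=2^{-q}c_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}]
For $\omega\in\tilde{\mathcal V}(X,\omega_X,n,A,p,K)$, the entropy hypothesis of
Theorem \ref{th-local} holds on every ball. Hence
\begin{equation}\label{eq-small}
\mu(B_\omega(x,r))\ge c\,r^q\qquad\text{for all }x\in\widehat X,\ 0<r\le1 .
\end{equation}
Let $x,y\in U$ and let $N$ be the integer part of $d_\omega(x,y)/2$. Since $U$ is
connected, there are points $x_0,\dots,x_N\in U$ with $d_\omega(x,x_k)=2k$. The
balls $B_\omega(x_k,1)$ are pairwise disjoint, so $(N+1)c\le\mu(U)=1$ by
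\eqref{eq-small}. Thus $d_\omega(x,y)<2(N+1)\le2/c$. As $U$ is dense in
$\widehat X$, we conclude that
$$\diam(\widehat X,\omega)\le2/c .$$
Finally, if $x\in\widehat X$ and $1<r\le\diam(\widehat X,\omega)$, then
$\mu(B_\omega(x,r))\ge c\ge c\,(c/2)^q\,r^q$. Together with \eqref{eq-small}, this
is the required volume estimate.
\end{proof}

\end{document}
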